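\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bD}{\mathbb D}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\PV}{\mathcal{PV}}
\newcommand{\HV}{\mathcal{HV}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\otz}{\otimes_{\Z/2\Z}}
\DeclareMathOperator{\Crit}{Crit}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Gradient descent and the gluing\\ of sheaves of vanishing cycles}
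\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brav, Bussi, Dupont, Joyce and Szendr\H oi proved that the local perverse sheaves of vanishing cycles on an oriented d-critical locus glue. We give a short proof of their theorem, including duality and monodromy, for perverse sheaves, $\cD$-modules and mixed Hodge modules, in both the algebraic and the analytic setting.

The main step concerns an automorphism which preserves a function $f$ and fixes $\Crit(f)$. Earlier proofs deform it through automorphisms preserving $f$. We observe that it suffices to deform it through continuous maps which do not increase $\Re f$. Such a deformation is given by a formula: linear interpolation, followed by one step of gradient descent.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{s1}

Let $f$ be a holomorphic function on a complex manifold $U$. Its vanishing cycles form a perverse sheaf $\PV_{U,f}$ on the possibly non-reduced space $X=\Crit(f)$. A \emph{d-critical locus} $(X,s)$, in the sense of Joyce \cite{Joy}, is a scheme or analytic space with a compatible system of local presentations of this form. Brav, Bussi, Dupont, Joyce and Szendr\H oi \cite[Th.~6.9]{BBDJS} showed that an orientation of $(X,s)$ allows one to glue the sheaves $\PV_{U,f}$ to a perverse sheaf $P_{X,s}$. This theorem underlies cohomological Donaldson--Thomas theory. We reprove it in three steps.
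\begin{itemize}
\item[(a)] An automorphism $\Phi$ of $U$ with $f\circ\Phi=f$ and $\Phi|_X=\id_X$ acts on $\PV_{U,f}$ as $\det(d\Phi)=\pm1$ (Theorem \ref{thm:sym}).
\item[(b)] If two presentations of $X$ become locally isomorphic after adding squares of new variables, their sheaves of vanishing cycles are canonically isomorphic up to a twist by a double cover (Theorem \ref{thm:stab}).
\item[(c)] An orientation cancels the twists, and the sheaves glue (Theorem \ref{thm:main}).
\end{itemize}
The statements are those of \cite{BBDJS}. The remaining main result of that paper, on third-order thickenings, is recovered as Corollary \ref{cor:third}.

The difficulty lies in (a). One reduces easily to the case where $d\Phi$ is the identity on $T_xU/T_xX$, and the task is then to join $\Phi$ to the identity near $x$. In \cite[Prop.~3.4]{BBDJS} this is done by an algebraic family of \'etale correspondences preserving $f$, cut out by a system of equations that takes several pages to prepare. Kiem and Li \cite[Ch.~3]{KL}, whose independent proof is the closest to ours, obtain isotopies preserving $f$ by integrating vector fields. Hennion, Holstein and Robalo \cite{HHR} deduce the gluing on $(-1)$-shifted symplectic derived stacks from a contractibility theorem for a stack of charts up to isotopy. Khan, Kinjo, Park and Safronov \cite{KKPS} extend the construction of \cite{BBDJS} to families.

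Our observation is that \emph{the homotopy need not preserve $f$}. The sheaf $\PV_{U,f}$ is the local cohomology of the pair $(U,\{\Re f<0\})$, so any continuous map which fixes $X$ and does not increase $\Re f$ acts on it. On the segment from $u$ to $\Phi(u)$, the function $\Re f$ rises by at most a small multiple of $|\nabla f(u)|^2$, and one gradient step lowers it by more than that. Thus
\begin{equation}\label{eq:h}
h_t(u)=v-t(1-t)\,\overline{\nabla f(v)},\qquad\text{where } v=(1-t)u+t\Phi(u),
\end{equation}
is the required homotopy, in suitable coordinates. There is no algebraic or differential equation to solve, and the verification in \S\ref{s31} uses only Taylor's formula. Pushing a homotopy down the gradient is a classical device of Morse theory, and the estimate for one step is the standard one from optimization. What appears to be new is their use for this problem.

There are two further economies. First, we compare charts directly by analytic isomorphisms, as Kiem and Li do for charts of a fixed dimension. This makes (b) and (c) formal, and no \'etale covers are needed even for schemes. Secondly, for mixed Hodge modules we only ever add two squares at a time. The Hodge-theoretic Thom--Sebastiani theorem and the comparison results in the appendix of \cite{BBDJS} are then replaced by a short argument with restriction maps (Lemma \ref{lem:hodge}).

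We use the standard theory of vanishing cycles and Hodge modules, recalled in \S\ref{s21} and \S\ref{s54}, and Joyce's results on charts and the canonical bundle (Theorem \ref{thm:joyce}), on which the statement of the main theorem already rests. No result of \cite{BBDJS} is used in the proofs. Since \eqref{eq:h} is not holomorphic, our method does not produce the algebraic isotopies which \cite{HHR} use for finer invariants such as matrix factorizations.

\medskip
\noindent\textbf{Conventions.} Schemes are separated and of finite type over $\C$, and analytic spaces are Hausdorff. The word `locally' refers to the classical topology unless we say otherwise. Coefficients lie in a commutative regular noetherian ring $A$ of finite Krull dimension, such as $\Z$, $\Q$ or $\C$. We work near $X=\Crit(f)$ and subtract a locally constant function from $f$, so that $f|_{X^\red}=0$. We write $(f\boxplus g)(u,v)=f(u)+g(v)$ and $q_n=z_1^2+\dots+z_n^2$.

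\section{Background on vanishing cycles}\label{s2}

\subsection{The properties we use}\label{s21}

For $\theta\in\R$ put
\[
\cF^\theta_{U,f}=R\Gamma_{\{\Re(e^{-i\theta}f)\ge0\}}(A_U)[\dim U],\qquad \PV_{U,f}=\cF^0_{U,f}|_X .
\]
This agrees with the usual definition of vanishing cycles \cite[Ex.~VIII.13]{KS}, \cite[Lem.~1.3.2]{Sch}. The following facts are standard.
\begin{itemize}
\item[(i)] $\PV_{U,f}$ is perverse, and is algebraically constructible if $U,f$ are algebraic. Perverse sheaves and their morphisms glue over open covers. On a scheme, algebraic perverse sheaves form a full subcategory of the analytic ones. See \cite{BBD,Dim} and \cite[Th.~10.2.9]{KS}.

\item[(ii)] The complexes $\cF^\theta_{U,f}|_X$ are locally constant in $\theta$. Transport through $2\pi$ is the monodromy, and $\tau_{U,f}$ denotes $(-1)^{\dim U}$ times the monodromy.

\item[(iii)] The product $\cF^0_{U,f}\otimes^L\cF^\pi_{U,f}\to A_U[2\dim U]$ has source supported on $X$, so it lifts uniquely to the dualizing complex of $X$. Together with transport through $\pi$, it gives the self-duality $\sigma_{U,f}:\PV_{U,f}\xrightarrow{\sim}\bD_X(\PV_{U,f})$ of Massey \cite{Ma2}. We say that an isomorphism $a$ between self-dual objects \emph{preserves} $\sigma$ if $\bD(a)\circ\sigma\circ a=\sigma$.

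\item[(iv)] A local biholomorphism $\Phi:U\to V$ with $g\circ\Phi=f$ induces an isomorphism $\PV_\Phi:\PV_{U,f}\to\Phi|_X^*(\PV_{V,g})$. It is functorial in $\Phi$ and preserves $\sigma$ and $\tau$.

\item[(v)] (Thom--Sebastiani \cite{Ma1}, \cite[Cor.~1.3.4]{Sch}.) Enlarging supports gives a map $\cF^\theta_{U,f}\boxtimes^L\cF^\theta_{V,g}\to\cF^\theta_{U\times V,f\boxplus g}$, which is an isomorphism over $f^{-1}(0)\times g^{-1}(0)$. The same holds, naturally, with constructible complexes in place of $A_U,A_V$.
\end{itemize}
The map in (v) is visibly associative, and commutes with local biholomorphisms, with transport in $\theta$, and with the maps to the constant sheaves. Hence it respects monodromy, and respects the pairings in (iii) up to a sign depending only on the dimensions.

The class $\delta$ of the oriented line $\R\subset\{\Re z^2\ge0\}$ generates $\PV_{\C,z^2}\cong A$. By (v), the class $\delta^{\boxtimes n}$ of $\R^n$ generates $\PV_{\C^n,q_n}\cong A$. The group $O(n,\C)$ acts on this module by the determinant, since it is generated by conjugates of the reflection $z_1\mapsto-z_1$, which acts by $-1$. Product with $\delta^{\boxtimes n}$ defines the \emph{stabilization isomorphism}
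\[
\st_n:\PV_{U,f}\longrightarrow\PV_{U\times\C^n,f\boxplus q_n},
\]
where $X$ is identified with $X\times0$. For $\Phi$ as in (iv) and $B\in O(n,\C)$ we get
\begin{equation}\label{eq:st}
\st_m\circ\st_n=\st_{m+n},\quad \PV_{\Phi\times\id}\circ\st_n=\st_n\circ\PV_\Phi,\quad \PV_{\id_U\times B}=\det B .
\end{equation}

Transport through $\theta$ turns $\R$ into $e^{i\theta/2}\R$. So $\delta$ has monodromy $-1$ and self-pairing $\pm1$. Therefore $\st_1$ preserves $\tau$, and preserves $\sigma$ up to a sign depending only on $\dim U$. We fix the sign of the self-duality of $A_U[\dim U]$, dimension by dimension, so that this sign is $+1$; this convention is implicit in \cite[\S5.1]{BBDJS}. Then every $\st_n$ preserves $\sigma$ and $\tau$.

\subsection{Homotopy invariance}\label{s22}

The next lemma is a topological counterpart of \cite[Prop.~2.8]{BBDJS}.

\begin{lem}\label{lem:hom}
Let $U'\subseteq U$ be open, $X'=X\cap U'$, and $\Phi:U'\to U$ a local biholomorphism with $f\circ\Phi=f$. Suppose $h_t:U'\to U$, $t\in[0,1]$, is a continuous homotopy from the inclusion to $\Phi$ which fixes each point of $X'$ and satisfies $\Re f\circ h_t\le\Re f$. Then $\PV_\Phi=\id$ on $X'$.
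\end{lem}

\begin{proof}
A continuous map $k:M'\to M$ and closed sets $Z\subseteq M$, $Z'\subseteq M'$ with $k^{-1}(Z)\subseteq Z'$ determine a pullback $k^\sharp:k^*R\Gamma_Z(A_M)\to R\Gamma_{Z'}(A_{M'})$, functorially in $k$. Take $Z=\{\Re f\ge0\}$ and $Z'=Z\cap U'$. Each $h_t^\sharp$ then restricts to an endomorphism of $\cP=\PV_{U,f}|_{X'}$, with $h_0^\sharp=\id$ and $h_1^\sharp=\PV_\Phi^{-1}$.

Let $h,p:U'\times[0,1]\to U$ be the homotopy and the projection, and use the closed set $Z'\times[0,1]$ in their source. Then $p^\sharp$ is an isomorphism, as one sees on stalks. On $X'\times[0,1]$ we have $h=p$, so $(p^\sharp)^{-1}h^\sharp$ restricts to an endomorphism of $p^*\cP$, whose restriction to $X'\times\{t\}$ is $h_t^\sharp$. By proper base change $Rp_*p^*\cP=\cP$, so every endomorphism of $p^*\cP$ is pulled back from $X'$. Hence $h_t^\sharp$ does not depend on $t$.
\end{proof}

\subsection{The splitting lemma}\label{s23}

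The Zariski tangent space $T_xX$ is the kernel of the Hessian of $f$ at $x$. Part (b) below is classical. Part (a) is due to Joyce \cite[\S2.3]{Joy} and Kiem--Li \cite[\S1.2]{KL}, and we recall their argument.

\begin{lem}\label{lem:split}
{\bf(a)} Let $U\subseteq V$ be a submanifold, $g$ a holomorphic function on $V$, and $f=g|_U$. Suppose $\Crit(f)=\Crit(g)$ as complex spaces. Then near each critical point $x$ there is an isomorphism $V\cong U\times\C^n$ which is the identity from $U$ to $U\times0$ and takes $g$ to $f\boxplus q_n$.

{\bf(b)} Near a critical point $x$, any $(U,f)$ is isomorphic to $(U_0\times\C^r,f_0\boxplus q_r)$, where $f_0$ has zero Hessian at $x$.
\end{lem}

\begin{proof}
(a) Choose coordinates $(u,w)$ on $V$ with $U=\{w=0\}$. The functions $\partial_wg(u,0)$ vanish on $\Crit(f)$, so $\partial_wg(u,0)=B(u)\tp\nabla f(u)$ for a holomorphic matrix $B$. Then $g(u,w)-f(u+B(u)w)$ vanishes to second order along $U$. In the coordinates $u'=u+B(u)w$ and $w$ we therefore have $g=f(u')+w\tp Cw$, with $C$ a symmetric holomorphic matrix. The Hessians of $f$ and $g$ at $x$ have the same kernel, so $C(x)$ is invertible. Make $C(x)=1$ by a linear change of $w$, and put $z=C^{1/2}w$, using the binomial series.

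(b) Choose coordinates $(y,w)$ in which the Hessian at $x$ is $\operatorname{diag}(0,1)$. Then $U_0=\{\partial_wf=0\}$ is smooth near $x$, with coordinates $y$, and $\Crit(f|_{U_0})=\Crit(f)$. Apply (a) to $U_0\subseteq U$.
\end{proof}

\section{How symmetries act on vanishing cycles}\label{s3}

A \emph{symmetry} of $(U,f)$ at $x\in X$ is a germ of a biholomorphism $\Phi:(U,x)\to(U,x)$ such that $f\circ\Phi=f$, and $\Phi|_X=\id_X$ as a morphism of complex spaces.

\begin{thm}\label{thm:sym}
If $\Phi$ is a symmetry at $x$, then $\det(d\Phi|_x)=\pm1$, and $\PV_\Phi$ is multiplication by $\det(d\Phi|_x)$ on a neighbourhood of $x$ in $X$.
\end{thm}

Suppose $\Phi,\Psi:U\to V$ are \'etale maps or local biholomorphisms which agree on $X$, with $g\circ\Phi=f=g\circ\Psi$. Applying the theorem to the germs of $\Psi^{-1}\circ\Phi$ gives $\PV_\Phi=\det(d\Psi^{-1}\circ d\Phi)|_{X^\red}\cdot\PV_\Psi$, which is the formulation of \cite[Th.~3.1]{BBDJS}.

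The theorem rests on the following proposition.

\begin{prop}\label{prop:key}
Let $\Phi$ be a symmetry at $x$ which induces the identity on $T_xU/T_xX$. Then in suitable coordinates, on a neighbourhood $U'$ of $x$, formula \eqref{eq:h} defines a homotopy from the inclusion to $\Phi$ which fixes each point of $X\cap U'$ and satisfies $\Re f\circ h_t\le\Re f$.
\end{prop}

\subsection{Proof of Proposition \ref{prop:key}}\label{s31}

In coordinates centred at $x$, let $\nabla f$ be the column of holomorphic first derivatives of $f$, and $H$ the matrix of second derivatives. We use the Hermitian norm on vectors and the operator norm on matrices. Since $\Phi$ is the identity on $X$, whose ideal is generated by the entries of $\nabla f$, there is a holomorphic matrix $M$ with
\[
\Phi(u)=u+M(u)\nabla f(u).
\]

Choose the coordinates $u=(y,w)$ so that $H(0)=\operatorname{diag}(0,1)$. As $d\Phi|_0=1+M(0)H(0)$, the hypothesis says that the $(w,w)$-block of $M(0)$ is zero. So only the $(w,y)$-block of $H(0)M(0)$ can be nonzero. Using $\epsilon y$ as a coordinate in place of $y$ multiplies this block by $\epsilon$ and does not change $H(0)$. We may thus assume $\|H(0)M(0)\|<\frac12$. Since $H(0)=H(0)\tp H(0)$, also $\|M(0)\tp H(0)M(0)\|<\frac14$. By continuity, for all $u,u'$ in some ball about $0$,
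\begin{equation}\label{eq:bounds}
\|H(u')M(u)\|\le\tfrac12,\qquad \|M(u)\tp H(u')M(u)\|\le\tfrac14,\qquad \|H(u')\|\le2 .
\end{equation}
Take $U'$ so small that the points $v$ and $h_t(u)$ of \eqref{eq:h} lie in this ball for all $u\in U'$ and $t\in[0,1]$. Clearly $h_0=\id$, $h_1=\Phi$, and $h_t(u)=u$ for $u\in X\cap U'$.

Fix $u\in U'$ and $t\in[0,1]$, and put
\[
\xi=\nabla f(u),\qquad v=u+tM(u)\xi,\qquad \eta=\nabla f(v),\qquad \lambda=t(1-t)\le\tfrac14 .
\]
Integrating the first bound of \eqref{eq:bounds} from $u$ to $v$ gives $|\eta-\xi|\le\frac12|\xi|$, so $|\xi|\le2|\eta|$.

The function $r\mapsto\Re f(u+rM(u)\xi)-\Re f(u)$ on $[0,1]$ vanishes at both ends, because $f\circ\Phi=f$. By the second bound, its second derivative has absolute value at most $\frac14|\xi|^2$. Hence
\[
\Re f(v)-\Re f(u)\le\tfrac18\lambda|\xi|^2\le\tfrac12\lambda|\eta|^2 .
\]
Taylor's formula at $v$, with the third bound, gives
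\[
\Re f(v-\lambda\bar\eta)-\Re f(v)\le-\lambda|\eta|^2+\lambda^2|\eta|^2\le-\tfrac34\lambda|\eta|^2 .
\]
As $h_t(u)=v-\lambda\bar\eta$, adding these inequalities yields $\Re f(h_t(u))\le\Re f(u)$. \qed

\subsection{Proof of Theorem \ref{thm:sym}}\label{s32}

By Lemma \ref{lem:split}(b) we may take $U=U_0\times\C^r$ and $f=f_0\boxplus q_r$, with $T_xX=T_xU_0$. The map $d\Phi|_x$ is the identity on $T_xX$ and preserves the Hessian. So it induces some $B\in O(r,\C)$ on $T_xU/T_xX=\C^r$, and $\det(d\Phi|_x)=\det B=\pm1$. The symmetry $(\id\times B)^{-1}\circ\Phi$ acts trivially near $x$, by Proposition \ref{prop:key} and Lemma \ref{lem:hom}. Hence $\PV_\Phi=\PV_{\id\times B}=\det B$ near $x$, by \eqref{eq:st}. \qed

\subsection{Dependence on the third-order thickening}\label{s33}

The following is \cite[Th.~4.2]{BBDJS}. It is not needed later. We deduce it from Theorem \ref{thm:sym} in the same way as that paper does, by an implicit function argument which goes back to Tougeron \cite{Tou}. Let $I$ be the ideal of $X$ in $U$, and $X^{(k)}$ the subspace defined by $I^k$.

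\begin{cor}\label{cor:third}
Let $Y=\Crit(g)\subseteq V$, and let $\Phi:X^{(3)}\to Y^{(3)}$ be an isomorphism with $g\circ\Phi=f|_{X^{(3)}}$. Then locally on $X$ (\'etale locally, for schemes) there are isomorphisms $\chi:U\to V$ with $g\circ\chi=f$ and $\chi=\Phi$ on $X^{(2)}$. The maps $\PV_\chi$ glue to an isomorphism $\PV_{U,f}\to\Phi|_X^*(\PV_{V,g})$, which preserves $\sigma,\tau$ and is functorial in $\Phi$.
\end{cor}

\begin{proof}
Any extension of $\Phi$ to $U$ near $x$ is a local isomorphism, since $T_xX^{(3)}=T_xU$. Use it to identify $U$ with $V$. Then $f-g\in I^3$, so $\nabla g$ generates $I$ and $f=g+(\nabla g)\tp D\,\nabla g$ for a matrix $D$ with entries in $I$. Write $g(u+w)=g(u)+\nabla g(u)\tp w+w\tp C(u,w)w$. By the implicit function theorem, or Hensel's lemma for schemes, the equation $Z+Z\tp C(u,Z\nabla g)Z=D$ has a solution $Z(u)$ with $Z(x)=0$. Its entries lie in $I$, as $Z=(1+Z\tp C)^{-1}D$. Take $\chi(u)=u+Z\nabla g$.

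Two choices of $\chi$ differ by a symmetry with derivative $1$ along $X$, so the $\PV_\chi$ glue by Theorem \ref{thm:sym}. The rest follows from \S\ref{s21}(iv).
\end{proof}

\section{Stabilization and change of presentation}\label{s4}

A \emph{presentation} of a complex space $X$ is a pair $(U,f)$ with an identification $X=\Crit(f)$.

\begin{dfn}\label{def:stable}
Let $(U,f)$ and $(V,g)$ be presentations of $X$. A \emph{stable isomorphism} between them at $x\in X$ is a biholomorphism $\chi:U\times\C^m\to V\times\C^n$, defined near $(x,0)$, which is the identity on $X$ and satisfies $(g\boxplus q_n)\circ\chi=f\boxplus q_m$. The presentations are \emph{stably equivalent} if there is one at every point. Near $x$, such a $\chi$ induces isomorphisms
\[
\chi_*=\st_n^{-1}\circ\PV_\chi\circ\st_m:\PV_{U,f}\to\PV_{V,g},\qquad \gamma_\chi:K_U|_{X^\red}\to K_V|_{X^\red},
\]
where $K$ denotes the canonical bundle, and $\gamma_\chi$ is defined by
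\[
\chi^*\bigl(\gamma_\chi(\omega)\wedge dz_1\wedge\dots\wedge dz_n\bigr)=\omega\wedge dz_1\wedge\dots\wedge dz_m .
\]
\end{dfn}

\begin{thm}\label{thm:stab}
Let $(U,f)$ and $(V,g)$ be stably equivalent presentations of $X$.

{\bf(a)} The squares $\gamma_\chi^{\otimes2}$ glue to an isomorphism $J_{UV}:K_U^{\otimes2}|_{X^\red}\to K_V^{\otimes2}|_{X^\red}$. Let $P_{UV}$ be the principal $\Z/2\Z$-bundle of its local square roots. The maps $\chi_*\otimes\gamma_\chi$ glue to an isomorphism
\[
\Theta_{UV}:\PV_{U,f}\longrightarrow\PV_{V,g}\otz P_{UV},
\]
which preserves $\sigma$ and $\tau$.

{\bf(b)} $J_{UU}$ and $\Theta_{UU}$ are identities. For a third stably equivalent presentation $(W,h)$ we have $J_{UW}=J_{VW}\circ J_{UV}$ and $\Theta_{UW}=(\Theta_{VW}\otimes\id)\circ\Theta_{UV}$, where $P_{VW}\otz P_{UV}\cong P_{UW}$ by composition of square roots.
\end{thm}

\begin{proof}
By \eqref{eq:st}, replacing $\chi$ by $\chi\times\id_\C$ changes neither $\chi_*$ nor $\gamma_\chi$. So to compare two stable isomorphisms $\chi,\chi'$ at $x$ we may assume that they have the same $m$ and $n$. Then $\chi'=\chi\circ\Phi$ for a symmetry $\Phi$ of $(U\times\C^m,f\boxplus q_m)$. By Theorem \ref{thm:sym}, $\det(d\Phi)$ is a constant $\epsilon=\pm1$ on $X^\red$ near $x$, and there
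\[
\chi'_*=\epsilon\,\chi_*,\qquad\gamma_{\chi'}=\epsilon\,\gamma_\chi .
\]
Thus $\gamma_\chi^{\otimes2}$ and $\chi_*\otimes\gamma_\chi$ are independent of $\chi$, and so they glue. Each $\chi_*$ preserves $\sigma$ and $\tau$ by \S\ref{s21}. This proves (a).

For (b), take $\chi=\id$ for the first claim. For the second, add variables so that the stable isomorphisms $\chi$ from $U$ to $V$ and $\psi$ from $V$ to $W$ can be composed. Then $(\psi\circ\chi)_*=\psi_*\circ\chi_*$ and $\gamma_{\psi\circ\chi}=\gamma_\psi\circ\gamma_\chi$.
\end{proof}

\begin{rem}\label{rem:emb}
Let $\Phi:U\hookrightarrow V$ be an embedding with $f=g\circ\Phi$ which is the identity on $X$. Lemma \ref{lem:split}(a) gives stable isomorphisms $\chi:U\times\C^m\to V$ extending $\Phi$. In this case we write $J_\Phi,P_\Phi,\Theta_\Phi$ for $J_{UV},P_{UV},\Theta_{UV}$. These are the objects so named in \cite[\S5]{BBDJS}, which are defined there by the same local formulae, using such splittings $\chi$. By construction they depend only on $\Phi|_X$. So Theorem \ref{thm:stab} contains \cite[Th.~5.4]{BBDJS} for perverse sheaves.
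\end{rem}

\section{Gluing on oriented d-critical loci}\label{s5}

\subsection{Background on d-critical loci}\label{s51}

Let $X$ be a scheme or an analytic space. For schemes, all open sets and maps in this subsection are algebraic. Joyce \cite[\S2]{Joy} defines a sheaf $\mathcal S^0_X$ with the following property. If an open set $R\subseteq X$ is embedded in a smooth $U$ as a closed subspace with ideal $I$, then the sections of $\mathcal S_X^0$ over $R$ are the sections $f$ of $\mathcal O_U/I^2$ with $df\equiv0$ modulo $I$ and $f|_{R^\red}=0$. These descriptions are compatible with pullback along maps of ambient spaces extending the identity of $R$.

Given $s\in H^0(\mathcal S^0_X)$, a \emph{critical chart} $c=(R,U,f)$ is a presentation $(U,f)$ of an open set $R\subseteq X$ such that $f$ represents $s|_R$. The pair $(X,s)$ is a \emph{d-critical locus} if critical charts cover $X$. An \emph{embedding} of $c$ in $c'=(S,V,g)$, for $R\subseteq S$, is a locally closed embedding $\Phi:U\hookrightarrow V$ which is the identity on $R$ and satisfies $f=g\circ\Phi$. A \emph{subchart} of $c$ is its restriction to an open subset of $U$.

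\begin{thm}[Joyce {\cite[Ths.~2.20 and 2.28]{Joy}}]\label{thm:joyce}
Let $(X,s)$ be a d-critical locus.

{\bf(a)} Near any common point, two critical charts have subcharts which embed in a third critical chart.

{\bf(b)} There are a line bundle $K_{X,s}$ on $X^\red$ and, for each chart $c=(R,U,f)$, an isomorphism $\iota_c:K_{X,s}|_{R^\red}\to K_U^{\otimes2}|_{R^\red}$, such that $\iota_{c'}=J_\Phi\circ\iota_c$ on $R^\red$ for every embedding $\Phi:c\hookrightarrow c'$.
\end{thm}

This theorem does not involve vanishing cycles. To show what it does involve, we recall Joyce's argument for (a) in the analytic case. Extend the identity of $X$ to a germ $\rho:U\to V$. Both $f$ and $g\circ\rho$ represent $s$, so $f=g\circ\rho+\sum_{k=1}^la_kb_k$ with $a_k,b_k\in I$. Adding terms with $b_k=0$, we may assume that the $a_k$ generate $I$. Then $(\rho,a,b)$ is an immersion at $x$, as $d\rho$ is injective on $\ker da=T_xX$. It embeds $(U,f)$ in the critical chart $(V\times\C^{2l},\,g+\sum y_kz_k)$, which also contains $(V,g)$. Given (a), part (b) amounts to the cocycle property of the $J_{UV}$ in Theorem \ref{thm:stab}.

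An \emph{orientation} of $(X,s)$ is a line bundle $K_{X,s}^{1/2}$ on $X^\red$ with an isomorphism of its square with $K_{X,s}$. It determines, for each chart $c$, a principal $\Z/2\Z$-bundle $Q_c$ on $R$, whose local sections are the isomorphisms $\alpha:K_{X,s}^{1/2}\to K_U|_{R^\red}$ with $\alpha^{\otimes2}=\iota_c$. For an embedding $\Phi:c\hookrightarrow c'$, let
\[
\Lambda_\Phi:Q_{c'}|_R\longrightarrow P_\Phi\otz Q_c
\]
be the inverse of $\gamma\otimes\alpha\mapsto\gamma\circ\alpha$.

\subsection{The main result}\label{s52}

\begin{thm}[{\cite[Th.~6.9]{BBDJS}}]\label{thm:main}
Let $(X,s)$ be an oriented d-critical locus, algebraic or analytic. There are a perverse sheaf $P_{X,s}$ on $X$ over $A$, algebraic if $X$ is, and isomorphisms
\[
\Sigma_{X,s}:P_{X,s}\to\bD_X(P_{X,s}),\qquad \mathrm T_{X,s}:P_{X,s}\to P_{X,s},
\]
with the following properties.
\begin{itemize}
\item[\bf(i)] Each critical chart $c=(R,U,f)$ has an isomorphism
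\[
\omega_c:P_{X,s}|_R\longrightarrow\PV_{U,f}\otz Q_c
\]
which carries $\Sigma_{X,s}$ to $\sigma_{U,f}\otimes\id$ and $\mathrm T_{X,s}$ to $\tau_{U,f}\otimes\id$.
\item[\bf(ii)] For each embedding $\Phi:c\hookrightarrow c'$ of critical charts,
\[
(\Theta_\Phi\otimes\id)\circ\omega_c=(\id\otimes\Lambda_\Phi)\circ\omega_{c'}|_R .
\]
\end{itemize}
These data are unique up to a unique isomorphism compatible with the $\omega_c$. The same statements hold for $\cD$-modules and for mixed Hodge modules.
\end{thm}

\subsection{Proof of Theorem \ref{thm:main} for perverse sheaves}\label{s53}

Put $\cP_c=\PV_{U,f}\otz Q_c$. Let $c=(R,U,f)$ and $c'=(S,V,g)$ be any two charts. By Theorem \ref{thm:joyce}(a) and Lemma \ref{lem:split}(a) they are stably equivalent over $R\cap S$. By Theorems \ref{thm:joyce} and \ref{thm:stab}(b), $\iota_{c'}=J_{UV}\circ\iota_c$ there. So composition identifies $P_{UV}\otz Q_c$ with $Q_{c'}$, and $\Theta_{UV}\otimes\id$ becomes an isomorphism
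\[
\beta_{cc'}:\cP_c|_{R\cap S}\longrightarrow\cP_{c'}|_{R\cap S}.
\]
Theorem \ref{thm:stab}(b) says that $\beta_{cc}=\id$ and $\beta_{c'c''}\circ\beta_{cc'}=\beta_{cc''}$. Hence the $\cP_c$ glue to a perverse sheaf $P_{X,s}$, with isomorphisms $\omega_c$ such that $\omega_{c'}=\beta_{cc'}\circ\omega_c$. For an embedding, this equation is (ii). The $\beta_{cc'}$ preserve $\sigma$ and $\tau$, so these glue to $\Sigma_{X,s}$ and $\mathrm T_{X,s}$, proving (i). If $X$ is a scheme, then $P_{X,s}$ is algebraically constructible, because it is so on each member of a finite Zariski cover by charts.

For uniqueness, take any data satisfying (i) and (ii). Then $\omega_{c'}=\beta_{cc'}\circ\omega_c$ holds for embeddings, and therefore for all pairs of charts by Theorem \ref{thm:joyce}(a). So the data are a gluing of the same cocycle. \qed

\subsection{The cases of $\cD$-modules and mixed Hodge modules}\label{s54}

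For $\cD$-modules, take $A=\C$ and apply the Riemann--Hilbert correspondence, in the form given for singular spaces in \cite{Sa4}.

For mixed Hodge modules, take $A=\Q$. We use the following parts of Saito's theory \cite[\S5.2]{Sa1}, \cite{Sa2}, \cite[\S2, \S4]{Sa3}.
\begin{itemize}
\item The functor to perverse sheaves is exact and faithful. The functors $\mathcal H^ke^!$ for a closed embedding $e$, and $j_!$ for the complement $j$ of a divisor, lift to mixed Hodge modules. For schemes, so does $\mathcal H^0j_*$ for any open embedding $j$.
\item The vanishing cycle functor lifts to an exact functor $\phi^H_f$. Its values carry operators $T_s$ and $N$, the semisimple part of the monodromy and the logarithm of the unipotent part.
\item The functor $\phi^H_f$ commutes with duality, up to a Tate twist on the summand where $T_s\ne1$. Both the functor and this duality isomorphism are compatible with closed embeddings and smooth pullback.
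\item The resulting self-duality $\sigma^H$ of $\phi_f^H(\Q^H_U[\dim U])$ is a \emph{polarization}, in the sense that it polarizes the $N$-primitive parts of the weight graded pieces.
\end{itemize}
In the Hodge version of Theorem \ref{thm:main}, the roles of $\sigma$ and $\tau$ are played by $\sigma^H$ and $(T_s,N)$, and the role of $\PV_{U,f}$ by
\[
\HV_{U,f}=\begin{cases}\phi^H_f(\Q^H_U[\dim U])(\tfrac12\dim U),&\dim U\text{ even},\\ \HV_{U\times\C,f\boxplus z^2},&\dim U\text{ odd}.\end{cases}
\]
Its underlying perverse sheaf is $\PV_{U,f}$, with monodromy $\tau_{U,f}$. Here we use $\st_1$ in the odd case, and $2\pi i$ to trivialize Tate twists.

\begin{rem}
In \cite[\S2.10]{BBDJS} the first formula is used in all dimensions, with a half-integer twist defined by means of $\phi^H_{z^2}$. Saito's Thom--Sebastiani theorem \cite[Th.~5.3]{Sa5} identifies that object with ours, and under the compatibilities recorded in \cite[\S2.10]{BBDJS} the duality and stabilization maps correspond. This is a dictionary between two notations, and plays no part in the proof.
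\end{rem}

\begin{lem}\label{lem:hodge}
The maps $\PV_\Phi$ and $\st_n$ underlie isomorphisms of the analytic mixed Hodge modules $\HV$, which preserve $T_s$, $N$ and $\sigma^H$.
\end{lem}

\begin{proof}
For $\PV_\Phi$ this is naturality, and for $\st_1$ with $\dim U$ odd it is the definition. It remains to treat $\st_2$ with $\dim U$ even. We know that it preserves monodromy.

Let $L_1,L_2\subset\C^2$ be the two lines on which $q_2$ vanishes, and $e:U\times0\hookrightarrow U\times\C^2$ the inclusion. Put $\cP=\PV_{U,f}$ and $\cP'=\PV_{U\times\C^2,f\boxplus q_2}$. For a constructible complex $K$ on $\C^2$, let $E(K)$ be the vanishing cycles of $\Q_U[\dim U]\boxtimes K$ along $f\boxplus q_2$. Then $E(\Q_{\C^2}[2])=\cP'$, and $E(K)=\cP\boxtimes K$ if $K$ is supported on $L_k$.

Applying $e^!E$ to the restriction map $\Q_{\C^2}[2]\to\Q_{L_k}[2]$ gives
\[
b_k:\cP'\longrightarrow e^!(\cP\boxtimes\Q_{L_k}[2])=\cP(-1).
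\]
This is a morphism of mixed Hodge modules. Indeed, the restriction map is the class of the exact sequence
\[
0\to\Q^H_{L_k}[1]\to j_!\Q^H_{\C^2\setminus L_k}[2]\to\Q^H_{\C^2}[2]\to0,
\]
and $b_k$ is the connecting map $\mathcal H^0e^!\to\mathcal H^1e^!$ of its image under $E$. By the naturality in \S\ref{s21}(v), $b_k\circ\st_2$ is the scalar which one obtains when $U$ is a point. That scalar is the intersection number of $\R^2$ with $L_k$, which is $\pm1$. So $\st_2=\pm b_k^{-1}$ lifts to an isomorphism $\HV_{U,f}\to\HV_{U\times\C^2,f\boxplus q_2}$.

The dual of restriction to $L_2$ is the Gysin map $\Q_{L_2}\to\Q_{\C^2}[2]$. So, up to sign, the transpose $b_2\tp:\cP\to\cP'$ with respect to $\sigma^H$ is obtained by applying $e^*E$ to this Gysin map. Since $L_1$ and $L_2$ are transverse, the composite $\Q_{L_2}\to\Q_{\C^2}[2]\to\Q_{L_1}[2]$ equals the composite $\Q_{L_2}\to\Q_0\to\Q_{L_1}[2]$ of restriction and Gysin maps. Apply $E$, and use the adjunction isomorphism $\operatorname{Hom}(\cP\boxtimes\Q_{L_2},\cP\boxtimes\Q_{L_1}[2])=\operatorname{End}(\cP)$. This gives $b_1\circ b_2\tp=\pm\id$. Hence $\st_2$ preserves $\sigma^H$ up to sign. The sign is $+$, because the negative of a polarization of a nonzero object is not a polarization.
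\end{proof}

Next, a map between the perverse sheaves underlying two mixed Hodge modules is a morphism of mixed Hodge modules as soon as it is one analytically locally. This holds on schemes too. Indeed, by the Riemann--Hilbert correspondence the map comes from a unique map of regular holonomic $\cD$-modules, algebraic in the algebraic case, and preservation of the Hodge and weight filtrations can be tested on analytic stalks.

Locally $\beta_{cc'}$ is $\pm\chi_*$. By Lemma \ref{lem:hodge} and the last paragraph, the $\beta_{cc'}$ are therefore isomorphisms between the mixed Hodge modules $\mathcal M_c=\HV_{U,f}\otz Q_c$, preserving $T_s$, $N$ and $\sigma^H$. The cocycle condition holds by faithfulness. It remains to glue the objects.

If $X$ is analytic, the filtered $\cD$-modules, perverse sheaves and weight filtrations of the $\mathcal M_c$ glue, as do $T_s$, $N$ and $\sigma^H$. The conditions defining a graded polarizable mixed Hodge module are local, except for the existence of polarizations of the weight graded pieces. These are provided by the glued $\sigma^H$ and $N$.

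If $X$ is a scheme, choose a finite cover by charts $c$, and let $j_c,j_{cc'}$ be the inclusions of their domains and overlaps. The kernel of the difference map
\[
\bigoplus_c\mathcal H^0j_{c*}\mathcal M_c\longrightarrow\bigoplus_{c,c'}\mathcal H^0j_{cc'*}(\mathcal M_{c'}|_{R\cap S}),
\]
formed using the $\beta_{cc'}$, is an algebraic mixed Hodge module which restricts to the $\mathcal M_c$. The morphisms $T_s$, $N$ and $\sigma^H$ glue on it, since being a morphism is a local condition.

In both cases (i), (ii) and uniqueness follow as in \S\ref{s53}. This completes the proof of Theorem \ref{thm:main}. The same reasoning gives the $\cD$-module and Hodge module versions of Theorem \ref{thm:sym}, Corollary \ref{cor:third} and the isomorphisms $\Theta_\Phi$ of Remark \ref{rem:emb}. \qed

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{BBD} A.A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100, 1982.

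\bibitem{BBDJS} C. Brav, V. Bussi, D. Dupont, D. Joyce and B. Szendr\H oi, \emph{Symmetries and stabilization for sheaves of vanishing cycles}, with an appendix by J. Sch\"urmann, J. Singul. 11 (2015), 85--151. arXiv:1211.3259.

\bibitem{Dim} A. Dimca, \emph{Sheaves in Topology}, Springer, 2004.

\bibitem{HHR} B. Hennion, J. Holstein and M. Robalo, \emph{Gluing invariants of Donaldson--Thomas type, Part I: the Darboux stack}, arXiv:2407.08471.

\bibitem{Joy} D. Joyce, \emph{A classical model for derived critical loci}, J. Differential Geom. 101 (2015), 289--367. arXiv:1304.4508.

\bibitem{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on Manifolds}, Springer, 1990.

\bibitem{KKPS} A.A. Khan, T. Kinjo, H. Park and P. Safronov, \emph{Perverse pullbacks}, arXiv:2510.16563.

\bibitem{KL} Y.-H. Kiem and J. Li, \emph{Categorification of Donaldson--Thomas invariants via perverse sheaves}, arXiv:1212.6444, rewritten version dated November 2015.

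\bibitem{Ma1} D.B. Massey, \emph{The Sebastiani--Thom isomorphism in the derived category}, Compositio Math. 125 (2001), 353--362.

\bibitem{Ma2} D.B. Massey, \emph{Natural commuting of vanishing cycles and the Verdier dual}, Pacific J. Math. 284 (2016), 431--437. arXiv:0908.2799.

\bibitem{Sa1} M. Saito, \emph{Modules de Hodge polarisables}, Publ. RIMS 24 (1988), 849--995.

\bibitem{Sa2} M. Saito, \emph{Duality for vanishing cycle functors}, Publ. RIMS 25 (1989), 889--921.

\bibitem{Sa3} M. Saito, \emph{Mixed Hodge modules}, Publ. RIMS 26 (1990), 221--333.

\bibitem{Sa4} M. Saito, \emph{$\cD$-modules on analytic spaces}, Publ. RIMS 27 (1991), 291--332.

\bibitem{Sa5} M. Saito, \emph{Thom--Sebastiani theorem for Hodge modules}, arXiv:2605.05782.

\bibitem{Sch} J. Sch\"urmann, \emph{Topology of Singular Spaces and Constructible Sheaves}, Birkh\"auser, 2003.

\bibitem{Tou} J.-C. Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables}, Springer, 1972.

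\end{thebibliography}
\end{document}
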